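\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Optimal ternary cyclotomic polynomials with prescribed large height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For odd primes $p<q<r$, the coefficients of the cyclotomic polynomial $\Phi_{pqr}$ take at most $p+1$ values, and $\Phi_{pqr}$ is called optimal if they take that many. Kosyak, Moree, Sofos and Zhang deduced from deep results on prime gaps that all but $O_\epsilon(x^{3/5+\epsilon})$ natural numbers up to $x$ are heights of optimal polynomials, and all but $O_\epsilon(x^{1/2+\epsilon})$ under the Lindel\"of Hypothesis. We give a short, unconditional proof that there are only finitely many exceptions. It is elementary apart from Dirichlet's theorem and the prime number theorem with its classical error term.
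\end{abstract}

\section{Introduction}

Write the $n^{\text{th}}$ cyclotomic polynomial as
\[
\Phi_n(x)=\sum_{k\ge 0}a_n(k)x^k,
\]
so that $a_n(k)=0$ once $k$ exceeds the degree. Its set of coefficients and its \emph{height} are
\[
A\{n\}=\{a_n(k):k\ge 0\},\qquad A(n)=\max_{k\ge 0}|a_n(k)|.
\]
A height greater than $1$ requires $n$ to have at least three distinct odd prime factors. The first case of interest is therefore that of \emph{ternary} $n$, that is, $n=pqr$ with primes $2<p<q<r$. Here Bachman showed that $\#A\{pqr\}\le p+1$ \cite{B1}, and that equality occurs for every $p$ \cite{B2}.

\begin{Def}
A ternary integer $pqr$ and its polynomial $\Phi_{pqr}$ are \emph{optimal} if $\#A\{pqr\}=p+1$. We write $\mathcal A_{opt}$ for the set of heights of these polynomials.
\end{Def}

Kosyak, Moree, Sofos and Zhang conjectured that $\mathcal A_{opt}=\mathbb N\setminus\{1,5\}$. Their main result reads as follows.

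\begin{Thm}[Kosyak et al.\ \cite{KMSZ}]
\label{thm:KMSZ}
Let $\epsilon>0$. At most $O_\epsilon(x^{3/5+\epsilon})$ natural numbers $h\le x$ lie outside $\mathcal A_{opt}$. If the Lindel\"of Hypothesis holds, then at most $O_\epsilon(x^{1/2+\epsilon})$ do.
\end{Thm}

Their proof starts from a construction of Moree and Ro\c su \cite{MR}, which gives $h\in\mathcal A_{opt}$ whenever there is a prime $p<2h$ within about $\sqrt{2h}$ of $2h$. The remaining $h$ lie in long gaps between primes, after doubling, and are counted using theorems of Heath-Brown \cite{HB} and Yu \cite{Yu}. J\"arviniemi \cite{J} has since lowered Heath-Brown's exponent from $3/5$ to $0.57$.

If optimality is not required, prime gaps can be avoided. Bachman, Bao and Wu \cite{BBW} showed that one of $h$ and $h+1$ is always a ternary height, and Bachman \cite{B3} recently obtained every height $h\le (p+1)/2$ for each odd prime $p$. This does not give Theorem~\ref{thm:KMSZ}, since an optimal $\Phi_{pqr}$ has height at least $(p+1)/2$.

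We prove the following result, which contains both assertions of Theorem~\ref{thm:KMSZ}.

\begin{Thm}
\label{thm:main}
Every sufficiently large integer is the height of an optimal ternary cyclotomic polynomial.
\end{Thm}

In its full form, the construction of Moree and Ro\c su asks only that the inverse of $h$ modulo $p$ stay away from $0$ and from $p/2$. This is automatic if $2h-p$ is below about $\sqrt p$. Our point is that it remains true for \emph{most} primes $p$ with $0<2h-p<h/(\log h)^6$, and that an interval of this length is within reach of the prime number theorem. That the distribution of inverses might yield further heights was suggested in the acknowledgement of \cite{KMSZ}, where the full construction is used to settle $h=63$. For fixed $p$, such inverses were studied by Cobeli, Gallot, Moree and Zaharescu \cite{CGMZ} using Kloosterman sums. We fix $h$ instead, and need only count divisors.

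In \S\,\ref{sec:ternary} we give a short proof of the construction, and in \S\,\ref{sec:proof} we find the prime $p$. The only facts about primes that we quote are Dirichlet's theorem, that every reduced residue class contains infinitely many primes, and the prime number theorem in the form
\begin{equation}
\label{eq:PNT}
\pi(x)=\int_2^x\frac{dt}{\log t}+O\Big(\frac{x}{(\log x)^8}\Big);
\end{equation}
see \cite[Chapters 4 and 18]{D}.

\section{Optimal ternary cyclotomic polynomials}
\label{sec:ternary}

The criterion below is due to Moree and Ro\c su \cite[Theorem 3.1]{MR}, and to Bachman \cite{B2} in the case $p=2h-1$. The proof in \cite{MR} evaluates the two extreme coefficients through a series of tables, and then appeals to earlier bounds and to the fact that neighbouring coefficients differ by at most one. We keep essentially their choice of $q$ and $r$, but obtain all the values from a single computation.

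\begin{Thm}[Moree and Ro\c su]
\label{thm:criterion}
Let $p$ be an odd prime and let $h,u$ be integers with
\begin{equation}
\label{eq:criterion}
uh\equiv\pm1\pmod p,\qquad 0<2h-p\le u\le p-h.
\end{equation}
Then there are primes $r>q>p$ such that $A\{pqr\}$ or $-A\{pqr\}$ equals $[h-p,h]\cap\mathbb Z$. In particular, $h\in\mathcal A_{opt}$.
\end{Thm}

We begin with a standard formula for the coefficients; cf.\ \cite[\S\,4]{B3}. Let $n=pqr$ be ternary. Every integer $N$ can be written as
\begin{equation}
\label{eq:rep}
N=Xqr+Ypr+Zpq\qquad(X,Y,Z\in\mathbb Z),
\end{equation}
and $N$ determines $X,Y,Z$ modulo $p,q,r$, respectively. Hence the integer
\[
\delta(N)=\Big\lfloor\frac Xp\Big\rfloor+\Big\lfloor\frac Yq\Big\rfloor+\Big\lfloor\frac Zr\Big\rfloor
=\frac Nn-\Big\{\frac Xp\Big\}-\Big\{\frac Yq\Big\}-\Big\{\frac Zr\Big\}
\]
depends only on $N$. For $N<n$ we have $\delta(N)\le0$, and we put $\chi(N)=1$ if $\delta(N)=0$ and $\chi(N)=0$ if $\delta(N)<0$.

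\begin{Lem}
\label{lem:formula}
For $0\le k<n$ we have
\[
a_n(k)=\sum_{k-p<N\le k}\big(\chi(N)-\chi(N-q)-\chi(N-r)+\chi(N-q-r)\big).
\]
\end{Lem}

\begin{proof}
If $N<n$, then any representation \eqref{eq:rep} with $X,Y,Z\ge0$ has $X<p$, $Y<q$ and $Z<r$. So there are exactly $\chi(N)$ such representations. Now compare coefficients in
\[
\Phi_n(x)=\frac{(1-x^n)(1+x+\dots+x^{p-1})(1-x^q)(1-x^r)}{(1-x^{qr})(1-x^{pr})(1-x^{pq})}.\qedhere
\]
\end{proof}

\begin{Lem}
\label{lem:choice}
Assume \eqref{eq:criterion}. There are primes $r>q>p$ and positive integers $v,w$ such that $uq\equiv1\pmod p$,
\begin{gather}
qr-1=vpr+wpq,\label{eq:unit}\\
(h-1)pv<uq-1,\qquad (h-1)pw<(p-h)r-1.\label{eq:small}
\end{gather}
\end{Lem}

\begin{proof}
Note that \eqref{eq:criterion} gives $0<u\le p-h<h$. Take a large prime $q$ with $uq\equiv1\pmod p$ and put $v=\lfloor uq/(ph)\rfloor$. Then $0<v<q$, so $q-pv$ is coprime to $pq$. We can thus choose a prime $r>q$ with $r(q-pv)=1+wpq$ for some integer $w$, which is \eqref{eq:unit}. As $q\to\infty$,
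\[
\frac{pv}{q}\to\frac uh,\qquad \frac{pw}{r}=1-\frac{pv}{q}-\frac1{qr}\to\frac{h-u}{h}.
\]
Since $0<h-u\le p-h$, both $w>0$ and \eqref{eq:small} hold for $q$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $q,r,v,w$ from Lemma~\ref{lem:choice} and put $n=pqr$. Modulo $p$ we have $qr\equiv1$, and so $r\equiv u$. Let $c$ be either $h$ or $p-h$. Then $u\le c\le p-u$, and $cr\equiv\sigma\pmod p$ with $\sigma=\pm1$. We claim that
\begin{equation}
\label{eq:claim}
\text{the positive values of $\sigma a_n(k)$ are exactly $1,2,\dots,p-c$.}
\end{equation}
The two choices of $c$ give opposite signs $\sigma$, and $0\in A\{n\}$, so the theorem follows from this claim.

Put $D(N)=\chi(N)-\chi(N+r)-\chi(N+\sigma q)+\chi(N+r+\sigma q)$. Shifting the variable in Lemma~\ref{lem:formula} gives, for $0\le k<n$,
\begin{equation}
\label{eq:sum}
\sigma a_n(k)=\sum_{M\le N<M+p}D(N),\quad\text{where } k=M+p-1+r+\frac{1+\sigma}{2}\,q.
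\end{equation}
Every argument of $\chi$ here is less than $n$, and so has $\delta\le0$.

Write $N$ as in \eqref{eq:rep} with $0\le X<p$. In the sum \eqref{eq:sum}, each such $X$ occurs exactly once. The two shifts in $D$ are
\[
r=uqr-u'pr,\qquad \sigma q=cqr-c'pq,
\]
where $u'=(uq-1)/p$ and $c'=(cr-\sigma)/p$ are integers. By \eqref{eq:small},
\begin{equation}
\label{eq:room}
0<(h-1)v<u'<q,\qquad 0<(h-1)w<c'<r.
\end{equation}
Hence $\eta=\lfloor Y/q\rfloor-\lfloor (Y-u')/q\rfloor$ and $\zeta=\lfloor Z/r\rfloor-\lfloor (Z-c')/r\rfloor$ lie in $\{0,1\}$, and
\begin{equation}
\label{eq:shifts}
\begin{aligned}
\delta(N+r)&=\delta(N)+\lfloor (X+u)/p\rfloor-\eta,\\
\delta(N+\sigma q)&=\delta(N)+\lfloor (X+c)/p\rfloor-\zeta,\\
\delta(N+r+\sigma q)&=\delta(N)+\lfloor (X+u+c)/p\rfloor-\eta-\zeta.
\end{aligned}
\end{equation}
As $u+c\le p$, each of the three floors in \eqref{eq:shifts} is $0$ or $1$.

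\smallskip
\emph{No value exceeds $p-c$.} Suppose first that $X<p-c$. As $u\le c$, the first two floors vanish. For $D(N)=2$ we would need $\delta(N)=0$ and $\eta=\zeta=1$. But then all three numbers in \eqref{eq:shifts} are negative, so that $D(N)=1$. Thus $D(N)\le1$.

Suppose next that $X\ge p-c$, so that the last two floors equal $1$. If $\eta=0$, then $\chi(N)\le\chi(N+r)$ and $\chi(N+r+\sigma q)=\chi(N+\sigma q)$. If $\eta=1$, then $\chi(N)\le\chi(N+\sigma q)$, while $\chi(N+r+\sigma q)=0$ because $\delta(N+r+\sigma q)<\delta(N+\sigma q)\le0$. Either way $D(N)\le0$. Summing over $X$ gives $\sigma a_n(k)\le p-c$.

\smallskip
\emph{The values $1,\dots,p-c$ occur.} Let $t$ be an integer with $0\le t<p-c$, so that $t\le h-1$. Take $M=t(qr-1)$ in \eqref{eq:sum}. This is allowed, since the corresponding $k$ satisfies $0\le k<(p-2)qr+p+q+r<n$. By \eqref{eq:unit}, the sum runs over
\[
N=M+X=Xqr+(t-X)v\cdot pr+(t-X)w\cdot pq\qquad(0\le X<p).
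\]
If $X\le t$, then \eqref{eq:room} gives $\delta(N)=0$ and $\eta=\zeta=1$, so $D(N)=1$ as above. If $X>t$, then $\delta(N)\le-2$, so all four terms of $D(N)$ vanish by \eqref{eq:shifts}. Hence $\sigma a_n(k)=t+1$, which proves \eqref{eq:claim}.
\end{proof}

\begin{ex}
{\rm For $h=7$, condition \eqref{eq:criterion} holds with $p=11$ and $u=3$. The numbers $q=59$, $r=421$, $v=2$ and $w=24$ have the properties listed in Lemma~\ref{lem:choice}. As $c=4$ gives $\sigma=1$, we obtain $A\{11\cdot59\cdot421\}=[-4,7]\cap\mathbb Z$.}
\end{ex}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

It remains to find, for each large $h$, a prime $p$ to which Theorem~\ref{thm:criterion} applies. A prime just below $2h$ that fails will give a small solution of $kl\equiv\pm2\pmod h$. The next lemma shows that there are few of these.

\begin{Lem}
\label{lem:count}
Let $h\ge4$ and $\sqrt h\le K\le h$. Let $S$ be the set of pairs of positive integers $k,l\le K$ with $kl\equiv\pm2\pmod h$. Then
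\[
(\#S)^3\ll \frac{K^4(\log K)^2}{h},
\]
with an absolute implied constant.
\end{Lem}

\begin{proof}
Let $\tau$ be the divisor function. If $(k,l)\in S$, then $\gcd(k,h)\le2$. So each $k$ occurs in at most four pairs, and likewise each $l$. Hence
\[
\sum_S\tau(k)=\sum_S\tau(l)\le4\sum_{k\le K}\tau(k)\le 4\sum_{d\le K}\frac Kd\ll K\log K.
\]
The product $kl$ takes $O(K^2/h)$ values $m$, each at most $\tau(m)$ times. Therefore $\sum_S1/\tau(kl)\ll K^2/h$. Since $\tau(kl)\le\tau(k)\tau(l)$, H\"older's inequality gives
\[
(\#S)^3\le\Big(\sum_S\tau(k)\Big)\Big(\sum_S\tau(l)\Big)\Big(\sum_S\frac1{\tau(kl)}\Big)\ll\frac{K^4(\log K)^2}{h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be large and put $L=h/(\log h)^6$. By \eqref{eq:PNT}, there are $(1+o(1))L/\log h$ primes $p=2h-l$ with $0<l<L$. Each of them exceeds $h$, so there is an integer $u$ with $0<u<p/2$ and $uh\equiv\pm1\pmod p$.

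Suppose that \eqref{eq:criterion} fails for $p$. Then $u<l$ or $u>p-h$, and the latter means that $p-2u<l$. Put $e=2u$ in the first case and $e=p-2u$ in the second. In both cases
\[
0<e<2l\qquad\text{and}\qquad eh=kp\pm2
\]
for some integer $k$. As $2<h<p$, we have $0<k\le e<2L$. Reducing modulo $h$ gives $kl\equiv\pm2\pmod h$. Since $l$ determines $p$, Lemma~\ref{lem:count} with $K=2L$ shows that the number of failing primes is
\[
\ll\Big(\frac{L^4(\log h)^2}{h}\Big)^{1/3}=\frac{L}{(\log h)^{4/3}}=o\Big(\frac{L}{\log h}\Big).
\]
So some prime satisfies \eqref{eq:criterion}, and $h\in\mathcal A_{opt}$ by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{rem}
{\rm Counting the solutions of a congruence for $kl$ through the divisors of $kl$ is a familiar device, and in our range Kloosterman sums give sharper bounds than Lemma~\ref{lem:count}; see Shparlinski's survey \cite{Sh}. The role of H\"older's inequality is to let us use the mean value of $\tau$ in place of its maximum. Only powers of $\log h$ are then lost, which is why \eqref{eq:PNT} suffices.}
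\end{rem}

\begin{rem}
{\rm The threshold in Theorem~\ref{thm:main} is effectively computable. We have not computed it, and so do not settle the conjecture of \cite{KMSZ} that $1$ and $5$ are the only exceptions.}
\end{rem}

\end{document}
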